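# A short counting proof of weak competition in random matching markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanoria, Min and Qian proved that in a nearly balanced random matching market with lists of length $1\ll d\ll\log^2 n$, both sides have average rank about $\sqrt d$, and about $ne^{-\sqrt d}$ agents on each side stay unmatched. We replace their analysis of deferred acceptance by one count of bijections and the Chernoff bound for the binomial distribution. The same proof covers all stable matchings, gives the average ranks to within $o(1)$, and reaches the conjectured range of $d$.

## 1. Introduction

There are $m=n+k$ men and $n$ women. Each man independently chooses a uniformly random ordered list of $d$ distinct women. Each woman $j$ independently puts the $D_j$ men who list her in uniformly random order.

An agent's *rank* in a matching is the position of the partner on the agent's list. An unmatched agent has rank equal to the length of the list plus one. A matching is *stable* if no man and woman who list each other would both lower their ranks by marrying. Let $R_M,R_W$ be the average ranks of the men and of the women, and let $\delta^m,\delta^w$ be the numbers of unmatched men and women. Throughout, $L=\log n$ and $n\to\infty$.

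The main theorem of Kanoria, Min and Qian is the following.

**Theorem A** ([KMQ, Theorem 1]). *Fix $\epsilon>0$. Suppose that $d\to\infty$, $d=o(L^2)$ and $|k|\le n^{1-\epsilon}$. With probability $1-O(\exp(-d^{1/4}))$, in the men-optimal stable matching, each of*
$$R_M,\qquad R_W,\qquad \log(n/\delta^m),\qquad \log(n/\delta^w)$$
*is within $d^{0.3}$ of $\sqrt d$.*

### Previous work

The proof in [KMQ] takes sixteen lemmas and six propositions. It follows deferred acceptance through time, extends that process in two ways, counts runs of $d$ rejections, controls rejection chains, and uses several couplings with balls in bins. I know of no other proof of Theorem A. The closest related results are these.

- Potukuchi and Singh [PS] found the sharp threshold in $d$ for matching the whole short side, which is $L^2$ when $k=0$. They also use rejection chains.
- Pittel [P2] studied balanced markets in which pairs are admissible independently. He bounds the number of unmatched agents by estimating multidimensional integrals.
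- The preprint [AC] finds the limiting size of a stable matching in a sparse random graph by correlation decay on a Poisson tree.
- For complete lists, Cai and Thomas [CT] and Mauras, Prałat and Vetta [MPV] gave new proofs of the short-side advantage.

### What is new

The main contribution is the proof in Sections 2 and 3. It uses only the definition of stability, Stirling's bound and the binomial Chernoff bound. It gives the following stronger statement.

**Theorem 1.** *Put $\Delta=ne^{-\sqrt d-1/4}$, and define $\theta$ by $e^\theta-e^{-\theta}=k/\Delta$. Suppose that*
$$d\to\infty,\qquad \Delta/L^6\to\infty,\qquad k=O(\Delta).$$
*Then for large $n$, with probability at least $1-e^{-L^5}$, every stable matching satisfies*
$$R_M=\sqrt d+\tfrac14+\theta+o(1),\qquad \delta^m=(1+o(1))\,\Delta e^{\theta},$$
$$R_W=\sqrt d-\tfrac14-\theta+o(1),\qquad \delta^w=(1+o(1))\,\Delta e^{-\theta}.$$
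*The $o(1)$ terms are bounded by a deterministic sequence tending to zero.*

**Theorem 1 implies Theorem A.** Under the hypotheses of Theorem A we have $\Delta=n^{1-o(1)}$, so Theorem 1 applies and $\theta\to0$. Each of the four quantities is then within $\frac14+o(1)\le d^{0.3}$ of $\sqrt d$. The failure probability is at most $e^{-L^5}\le\exp(-d^{1/4})$.

The quantitative version in the appendix of [KMQ] allows $k=O(ne^{-\sqrt d})$ and has errors of order $d^{1/4}$. It follows in the same way, since then $\theta=O(1)$.

Theorem 1 also applies, with $\theta\to0$, whenever $d\to\infty$, $|k|\le n^{1-\epsilon}$ and
$$d\le(1-\epsilon)\log^2\frac{n}{|k|+1},$$
because then $\Delta\ge(|k|+1)\,n^{\Omega(1)}$. Thus weak competition persists up to the threshold conjectured in [KMQ]. Those authors also expected the extension to the women-optimal matching, but did not prove it.

Section 4 gives a short proof of their companion theorem for $d\gg L^2$. It is not needed for Theorem A.

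### The idea and its sources

Section 3.1 of [KMQ] describes an unproved heuristic: each agent goes down his or her list, tossing a coin, and stops at the first head. We show that the probability that a given assignment of ranks is stable is at most its probability in such a coin-tossing experiment, times a factor that the Chernoff bound absorbs. The biases of the coins are read off from the assignment itself.

First-moment estimates for stable matchings go back to Knuth [K] and Pittel [P1, P2], who work with integrals. We count pairings of slots instead, as in the configuration model of Bollobás [B]. Relation (c) below is a form of Pittel's "law of hyperbola" [P1].

## 2. The count

An agent's *depth* in a matching is the position of the partner, or the length of the list if the agent is unmatched. The *type* of a matching is $(N,T,S)$, where $N$ is the number of couples, $T$ is the total depth of the men, and $S$ is the total depth of the women. The type determines everything we want:
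$$\delta^m=m-N,\qquad \delta^w=n-N,\qquad R_M=\frac{T+\delta^m}{m},\qquad R_W=\frac{S+\delta^w}{n}.\tag{1}$$

Let $E=md$. A stable matching is nonempty, so its type satisfies $1\le N\le T\le E$ and $N\le S\le E$. For such a type put
$$p=N/T,\qquad q=T/E.$$
We write $(a)_b=a(a-1)\cdots(a-b+1)$ and take $0^0=1$.

**Lemma 2.** *Let $1\le d\le n/2$ and $K=3(E+1)^3e^{md^2/n}$. The probability that there is a stable matching of type $(N,T,S)$ is at most*
$$K\cdot\Pr\big[\mathrm{Bin}(m,(1-p)^d)=m-N\big]\cdot\Pr\big[\mathrm{Bin}(n,e^{-T/n})=n-N\big]\cdot\Pr\big[\mathrm{Bin}(E-S,q)=T-N\big].$$

*Proof.* Fix the women's list lengths $D=(D_j)$, with sum $E$. Fix rank vectors $r$ for the men and $s$ for the women that agree with the type. Let $P(D,r,s)$ be the probability that the list lengths are $D$ and some stable matching has ranks $r,s$. We bound this probability and then sum it.

**Counting.** Call each position on each list a *slot*. A market with list lengths $D$ is encoded by a bijection from the $E$ men's slots to the $E$ women's slots: join the slot where $i$ lists $j$ to the slot where $j$ lists $i$. Each such market has probability $1/\big((n)_d^{\,m}\prod_jD_j!\big)$. Some bijections encode no market, but counting them too only increases our bound.

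The ranks divide the slots into *partner* slots, *better* slots (before the partner) and *worse* slots (after the partner). All slots of an unmatched agent are better slots. Their numbers are:

| | partner | better | worse |
|---|---|---|---|
| men | $N$ | $T-N$ | $E-T$ |
| women | $N$ | $S-N$ | $E-S$ |

Partner slots must be joined to partner slots, and stability forbids joining two better slots. So the men's better slots must go to the women's worse slots. This is impossible if $T-N>E-S$, so assume otherwise. There are then $N!\,(E-S)_{T-N}\,(E-T)!$ such bijections, which gives
$$P(D,r,s)\le\frac{E!}{(n)_d^{\,m}\prod_jD_j!}\cdot\frac{\binom{E-S}{T-N}}{\binom TN\binom ET}.\tag{2}$$

**Rewriting.** The probability that $n$ independent Poisson variables of mean $E/n$ take the values $D$ is
$$\pi(D)=\Big(\frac{E}{en}\Big)^{E}\Big/\prod_jD_j!\,.$$
We have $E!\le3\sqrt E\,(E/e)^E$. We also have $(n)_d\ge n^de^{-d^2/n}$, since $1-u\ge e^{-2u}$ on $[0,\frac12]$. So the first fraction in (2) is at most $3\sqrt E\,e^{md^2/n}\pi(D)$.

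The most likely value of $\mathrm{Bin}(T,p)$ is $N$, and that of $\mathrm{Bin}(E,q)$ is $T$. Each variable takes at most $E+1$ values, so
$$\binom TN^{-1}\le(E+1)\,p^N(1-p)^{T-N},\qquad \binom ET^{-1}\le(E+1)\,q^T(1-q)^{E-T}.$$
Substituting in (2) and regrouping the powers of $q$ and $1-q$, we get
$$P(D,r,s)\le K\cdot\Big[p^N(1-p)^{T-N}\Big]\cdot\Big[\pi(D)\,q^N(1-q)^{S-N}\Big]\cdot\Pr\big[\mathrm{Bin}(E-S,q)=T-N\big].\tag{3}$$

**Summing.** Let each man independently toss $d$ coins of bias $p$ and record the position of his first head, or $d+1$ if there is none. The first bracket in (3) is exactly the probability that the records equal $r$. Its sum over the allowed $r$ is therefore at most the probability that exactly $m-N$ men see no head. This is $\Pr[\mathrm{Bin}(m,(1-p)^d)=m-N]$.

Likewise, let each woman independently toss a Poisson$(E/n)$ number of coins of bias $q$, and keep a record in the same way. The second bracket is exactly the probability that the numbers of coins equal $D$ and the records equal $s$. Each woman sees no head with probability $e^{-qE/n}=e^{-T/n}$. So the sum of this bracket over the allowed $(D,s)$ is at most $\Pr[\mathrm{Bin}(n,e^{-T/n})=n-N]$. ∎

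## 3. Proof of Theorem 1

Put $h=\sqrt d$. The hypotheses give $m/n=1+O(e^{-h})$ and, for large $n$, $d\le L^2$. Hence $K=e^{O(L^4)}$.

### Step 1. Three relations hold in every stable matching

Write $X\approx\mu$ to mean $|X-\mu|\le L^3\sqrt\mu+L^6$. The Chernoff bound [JLR, Theorem 2.1] gives, for a binomial variable $X$ of mean $\mu$ and any $t>0$,
$$\Pr\big[|X-\mu|\ge t\big]\le2\exp\Big(-\frac{t^2}{2\mu+t}\Big).$$
For $t=L^3\sqrt\mu+L^6$ we have $t^2\ge L^6\max(\mu,t)$. So $X\approx\mu$ fails with probability at most $2e^{-L^6/3}$.

For a type $(N,T,S)$ put $x=T/n$, and consider the relations
$$\text{(a)}\ \ \delta^m\approx m(1-p)^d,\qquad\text{(b)}\ \ \delta^w\approx ne^{-x},\qquad\text{(c)}\ \ T-N\approx(E-S)q.$$
If the type violates one of them, the corresponding factor in Lemma 2 is at most $2e^{-L^6/3}$. There are at most $E^3$ types. So the probability that some stable matching violates (a), (b) or (c) is at most
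$$2E^3Ke^{-L^6/3}\le e^{-L^5}.$$

It remains to solve (a)–(c). This is deterministic, and all estimates below are uniform over the stable matchings that satisfy these relations. Since $L^6=o(\Delta)$ and $L^3\sqrt\mu\le(\mu+L^6)/2$, we have:

$(*)$ If $X\approx\mu$ and one of $X,\mu$ is $O(\Delta)$, then both are, and $X=\mu+o(\Delta)$.

### Step 2. Only $O(\Delta)$ agents are unmatched

If $x\ge h$, then (b) gives $\delta^w=O(\Delta)$.

If $x<h$, then $\delta^m\le T/d\le n/h$, because each unmatched man has depth $d$. Thus $N/n\ge1-O(1/h)$, and $dp\ge hN/n\ge h-O(1)$. Since $(1-p)^d\le e^{-dp}$, relation (a) gives $\delta^m=O(\Delta)$.

Now $\delta^m-\delta^w=k=O(\Delta)$, so in either case both numbers are $O(\Delta)$. Hence $N/n=1-O(e^{-h})$, and by $(*)$,
$$ne^{-x}=\delta^w+o(\Delta)=O(\Delta),\qquad m(1-p)^d=\delta^m+o(\Delta)=O(\Delta).\tag{4}$$

### Step 3. The value of $x$

The first part of (4) gives $x\ge h-O(1)$. So $p=(1-O(e^{-h}))/x=O(1/h)$, and Taylor expansion gives
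$$-d\log(1-p)=\frac dx+\frac d{2x^2}+o(1).$$
The second part of (4) says that this is at least $h-O(1)$. As $d/x^2=O(1)$, we get $d/x\ge h-O(1)$, that is, $x\le h+O(1)$.

We may therefore write $x=h+\frac14+y$ with $y=O(1)$. Then
$$\frac dx=h-\frac14-y+o(1),\qquad\frac d{2x^2}=\frac12+o(1),$$
and (4) becomes
$$\delta^w/\Delta=e^{-y}+o(1),\qquad\delta^m/\Delta=e^{y}+o(1).$$
Subtracting gives $e^y-e^{-y}=k/\Delta+o(1)$, so $y=\theta+o(1)$. This proves the estimates for $\delta^m$ and $\delta^w$.

### Step 4. The ranks

By (1),
$$R_M=\frac nm\,x+o(1)=h+\tfrac14+\theta+o(1).$$
Since $Eq=T=O(nL^2)$, relation (c) gives $Sq=N+O(L^4\sqrt n)$. Also $1/q=(m/n)(d/x)$ and $d/x=O(h)=O(L)$. So by (1),
$$R_W=\frac mn\cdot\frac dx\cdot\Big(\frac Nn+O\big(L^4/\sqrt n\big)\Big)+o(1)=\frac dx+o(1)=h-\tfrac14-\theta+o(1).$$
This proves Theorem 1, and with it Theorem A. ∎

## 4. The companion theorem for dense markets

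This section is independent of Sections 2 and 3.

**Theorem B** ([KMQ, Theorem 2]). *Suppose that $k<0$, $|k|=o(n)$, $d/L^2\to\infty$ and $d=o(n)$. With probability $1-o(1)$, the men-optimal stable matching matches all men and satisfies*
$$R_M\le(1+o(1))L,\qquad R_W\ge(1-o(1))\,d/L.$$

The set of unmatched agents is the same in all stable matchings [R], so the first assertion then holds for all of them. As in [KMQ], the rank bounds use the coupon-collector argument of Wilson [W] and Knuth [K].

*Proof.* Men-proposing deferred acceptance, with one proposal at a time, produces the men-optimal stable matching [GS, K]. It makes exactly $T$ proposals.

Generate the preferences from a sequence of independent cards, each showing a uniform woman and an independent uniform score in $[0,1]$. A man who must propose draws cards until he finds a woman new to him. She evaluates him by that card's score. The unused parts of the preferences are filled in at random afterwards.

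**Men's ranks.** Let $t=\lceil n(L+\sqrt L)\rceil$. With probability at least $1-ne^{-t/n}=1-o(1)$, the first $t$ cards show every woman. A woman stays matched once she has been drawn, and $m<n$. So on this event fewer than $t$ cards are drawn. Hence $T\le t$ and $R_M\le t/m+1=(1+o(1))L$.

**All men are matched.** Among the first $2t$ cards, call each woman's best-scoring card an *ace*. Condition on the unordered set of these $2t$ cards; their order is uniform. If there are $n$ aces, the number in the second half is hypergeometric, with mean $n/2$ and variance at most $n/4$. So the following event $G$ has probability $1-o(1)$: the first $t$ cards show every woman, and the next $t$ contain at least $n/3$ aces.

Call a draw *early* if it is among the first $t$ and at least $n/3$ aces remain just before it. Given the unordered set and the past, an early draw gives the man an ace of a woman new to him with probability at least
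$$\frac{n/3-d}{2t}\ge\frac1{7L}$$
for large $n$. On $G$, every draw is early, and a proposal made with an ace is never rejected. An unmatched man must therefore have missed this chance on each of his first $d$ draws. So the probability that $G$ holds and some man is unmatched is at most $me^{-d/(7L)}=o(1)$.

**Women's ranks.** Now condition only on the men's lists and the sequence of proposals and rejections. For woman $j$, this constrains only the relative order of her $w_j$ proposers. The women's ranks are therefore conditionally independent. The rank of $j$ is the minimum of a uniform $w_j$-subset of $\{1,\dots,D_j\}$, or $D_j+1$ if $w_j=0$. Its mean is $(D_j+1)/(w_j+1)$.

Each $D_j$ is $\mathrm{Bin}(m,d/n)$, and $d/L\to\infty$. By the Chernoff bound, with probability $1-o(1)$ all $D_j$ are $(1+o(1))d$, uniformly in $j$. Suppose that this holds and that $\sum_jw_j=T\le t$. By convexity, the conditional mean of $R_W$ is at least
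$$(1-o(1))\frac d{t/n+1}=(1-o(1))\frac dL.$$
Its conditional variance is $O(d^2/n)=o(d^2/L^2)$. Chebyshev's inequality completes the proof. ∎
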